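\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{es}[defi]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\FFl}{\mathsf{FFlat}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Fam}{\mathsf{Fam}}
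\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\co}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}[2]{{}^{#1}#2}

\title[Cogroups and the isoregular theory of groups]{Cogroups, cartesian closed categories,\\ and the isoregular theory of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally presentable semi-abelian category is action representable and locally algebraically cartesian closed if and only if it is the category of connected groups in a cartesian closed category $\Fam(\D)$, with $\D$ pointed. For $\D$ one can take the cogroups of the given category. We then give a finite isoregular theory, in the sense of Gambino and Tendas, which implies exactly those diagram lemmas about finite limits and regular epimorphisms that are true for groups. Its axioms involve coproducts, and we show that no finite set of diagram lemmas can replace them.
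\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Two kinds of theorem tie the axioms of an abelian category to their intended examples. Recognition theorems describe the large models, and the embedding theorem shows that the axioms imply every diagram lemma true for abelian groups. The search for a comparable theory of groups goes back to Mac Lane~\cite{Mac50}, and has led to Mal'cev, protomodular and semi-abelian categories~\cite{JMT02,BB04}. Gambino and Tendas~\cite{GT26} have recently supplied a logic for conditions of this kind. They show that each of these classes consists of the models of an \emph{isoregular theory}, and deduce that it forms an accessible 2-category with flexible limits and free constructions. Their work makes precise what an axiom is. Here we ask how close to groups such axioms can bring us.

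The semi-abelian axioms hold for loops, and so do not express associativity. Among the refinements that have been proposed, two are especially restrictive. \emph{Action representability}~\cite{BJK05a,BJK05b} asks for an analogue of automorphism groups. \emph{Local algebraic cartesian closedness} (LACC)~\cite{Gra12a,BG12} asks for an analogue of wreath products. If the groups in a cartesian closed category form a semi-abelian category, then it has both properties~\cite[Theorem~4.4]{BJK05a}, \cite{Gra12a}. This accounts for groups, crossed modules and cocommutative Hopf algebras~\cite{GSV19}. Abelian categories and Lie algebras over any commutative ring also have both properties, but by separate arguments~\cite{BJK05b,Gra12b}. The closest results in the converse direction concern varieties of non-associative algebras over an infinite field, where computer-assisted proofs show that either property essentially singles out Lie algebras~\cite{GV19,GTVV21}.

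On the logical side, there are embedding theorems for some of the weaker doctrines, such as that of Jacqmin for regular Mal'cev categories~\cite{Jac18}. The target there is a category of partial algebras built for the purpose, so these theorems do not tell us which axioms yield the diagram lemmas of groups.

\subsection{Main results}
Our first result is a converse to the theorems of Borceux, Janelidze, Kelly and Gray just quoted. We show that every semi-abelian category $\C$ which is action representable and LACC is a category of internal groups (Theorem~\ref{thm:reconstruction}):
\[
\C\ \simeq\ \Grp(\mathsf{Cogrp}(\C)).
\]
No underlying sets, generators or linear structure are assumed. For locally presentable $\C$ this leads to a characterisation (Theorem~\ref{thm:recognition}): the two conditions hold \emph{if and only if} $\C$ is the category of connected groups in a finitely complete cartesian closed category of the form $\Fam(\D)$, with $\D$ pointed. So all the examples above arise in the same way. In particular, the Lie algebras over any commutative ring are the connected groups in a cartesian closed category. Over a field of characteristic zero, such a description is given by the Milnor--Moore theorem~\cite{MM65}. Neither hypothesis can be omitted (Example~\ref{ex:independence}).

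We then turn to isoregular logic. By a \emph{diagram lemma} we mean an implication between assertions that certain finite cones in a diagram are limits and that certain morphisms are regular epimorphisms. We give a finite isoregular theory whose consequences of this form are exactly the diagram lemmas true for groups (Theorem~\ref{thm:completeness}). It adds to the semi-abelian axioms three exactness properties of free products. In contrast, no finite set of diagram lemmas true for groups implies all the others in semi-abelian categories (Theorem~\ref{thm:no-finite}). Thus diagram chasing for groups has a finite axiomatisation, but not one in its own terms.

\subsection{Technical aspects}
By a theorem of Kan~\cite{Kan58}, the cogroups in $\Grp$ are the free groups on pointed sets. We therefore treat the cogroups of $\C$ as the spaces underlying its objects. Related descriptions of cogroups are due to Ganea~\cite{Gan70} in homotopy theory and to Fresse~\cite{Fre98} for algebras over operads. The space underlying $X$ will be the kernel of the codiagonal $X+X\to X$, an object used by Bourn and Z.~Janelidze~\cite{BJ09} to define approximate subtractions. The preparatory results on this construction need only the algebraic extensivity of Berger and Bourn~\cite{BB17}.

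The main difficulty is to show that every group of cogroups comes from $\C$. Action representability gives information only about actions of objects of $\C$, whereas we have to represent a family of automorphisms $\alpha$ indexed by an arbitrary cogroup. We adapt Whitehead's lemma~\cite{Whi50} and write $\alpha\times\alpha^{-1}$ as a product of shears. Each shear comes from the action of a function group, and function groups lie in $\C$ by LACC. It follows that $\C$ contains the symmetric group of every cogroup, and Cayley's argument finishes the proof.

The negative result is in the spirit of Mal'cev's theorem that embeddability of a semigroup in a group is not finitely axiomatisable~\cite{Mal40}. It uses Tseitin's locally consistent parity constraints on a grid~\cite{Tse68}, which we turn into semi-abelian varieties.

\subsection{Outline of the paper}
Section~\ref{sec:cogroups} develops a calculus of elements indexed by cogroups. Section~\ref{sec:recognition} proves the recognition theorem. Section~\ref{sec:theory} introduces the finite isoregular theory and proves its completeness. Section~\ref{sec:grid} shows that finitely many diagram lemmas do not suffice, and Section~\ref{sec:future} lists some open questions.

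\section{Cogroups in algebraically extensive categories}\label{sec:cogroups}

\subsection{Preliminaries}
We refer to~\cite{BB04} for semi-abelian categories, and recall that they have finite limits and colimits. Let $\C$ be one. We write $\langle f,g\rangle$ for the morphism out of a coproduct induced by $f$ and $g$. A \emph{point} over $B$ is a split epimorphism onto $B$ with a chosen section. The kernel functor $K_B\co\Pt_B(\C)\to\C$ has the left adjoint $W\mapsto B+W$, and the induced monad is
\[
B\flat W=\ker(\langle 1,0\rangle\co B+W\to B).
\]
We use two standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item The functor $K_B$ is monadic~\cite{BJ98}. The algebra structure on the kernel $k\co W\to E$ of a point with section $s$ is the restriction of $\langle s,k\rangle$.
\item The functor $B\flat-$ preserves regular epimorphisms and reflexive coequalisers. Indeed, $K_B$ is a regular functor between exact Mal'cev categories, and in such a category the image of a reflexive pair is the kernel pair of its coequaliser.
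\end{enumerate}

\begin{defi}
The semi-abelian category $\C$ is
\begin{enumerate}
\item \emph{algebraically extensive} if every $K_B$ preserves binary coproducts;
\item \emph{LACC} if every $K_B$ has a right adjoint;
\item \emph{action representable} if for every $W$ there is a split extension $W\to\Hol(W)\rightleftarrows\Aut(W)$ such that every split extension of any $B$ with kernel $W$ is isomorphic to its pullback along a unique morphism $B\to\Aut(W)$.
\end{enumerate}
\end{defi}

Conditions (i) and (ii) are equivalent to the versions for all change-of-base functors between categories of points, used in~\cite[Definition~5.7]{BB17} and~\cite{Gra12a}. Clearly (ii) implies (i).

A \emph{cogroup} is an object $W$ with a group structure on $\C(W,Z)$ natural in $Z$. Equivalently, it is a group object in $\C^{\mathrm{op}}$. We write $\G=\mathsf{Cogrp}(\C)$ for the category of cogroups and $F\co\G\to\C$ for the forgetful functor. For $\C=\Grp$, Kan's theorem~\cite{Kan58} identifies $\G$ with pointed sets and $F$ with the free group functor. In general $\G$ has a zero object and $F$ creates colimits. The functor $F$ also creates equalisers of $F$-split pairs, since split equalisers are preserved by finite copowers.

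We identify cogroups with representable presheaves on $\G$, enlarging the universe if $\C$ is large. Arrows of presheaves, including those of $\G$, are called \emph{maps}; arrows of $\C$ are called \emph{morphisms}. An \emph{element} of $X\in\C$ at stage $S\in\G$ is a morphism $FS\to X$. These elements form a group $X(S)$, whose unit $1$ is the zero morphism, and morphisms of $\C$ act on them as homomorphisms. We write $x\in X$ when the stage is immaterial. As usual for presheaves, a phrase such as ``for all $x$'' refers also to all later stages. Every cogroup $Q$ has a base point $0$, given by the zero map.

For the rest of this section $\C$ is algebraically extensive.

\subsection{Cofree cogroups}
Let $DX$ be the kernel of the codiagonal $X+X\to X$, and let $\eps\co DX\to X$ be the restriction of $\langle1,0\rangle$. For $x\in X$, let $x_i$ be its image in the $i$-th summand of a copower of $X$, and put
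\[
[x]=x_1\cdot x_2^{-1}\in DX.
\]

\begin{prop}\label{prop:cofree}
The functor $F$ has a right adjoint $\Gamma$, with $F\Gamma X=DX$ and counit $\eps$. The transpose of $x\co FS\to X$ is $[x]$.
\end{prop}

\begin{proof}
Let $D_n$ be the kernel of the codiagonal from the $n$-fold copower of $X$. The $i$-th and $j$-th injections induce $d_{ij}\co DX\to D_n$. For $n\geq2$, the $(n+1)$-fold copower is the coproduct in $\Pt_X(\C)$ of the $n$-fold and the $2$-fold copowers, glued along the $n$-th summand. By induction, $d_{12},\dots,d_{n-1,n}$ exhibit $D_n$ as a coproduct of copies of $DX$.

For $u,v\co DX\to Z$ define $u\cdot v=\langle u,v\rangle\circ d_{13}$, where $\langle u,v\rangle\co D_3\to Z$. This is natural in $Z$, so $d_{ij}\cdot d_{jk}=d_{ik}$ for all $i,j,k$. Associativity need only be checked for the universal triple $d_{12},d_{23},d_{34}$, where both products are $d_{14}$. The universal element $1_{DX}=d_{12}$ has unit $d_{11}=d_{22}=0$ and inverse $d_{21}$. We obtain a cogroup $\Gamma X$.

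For $x\co FS\to X$ we have $\eps[x]=x$, and
\[
d_{13}[x]=x_1x_3^{-1}=(x_1x_2^{-1})(x_2x_3^{-1})=d_{12}[x]\cdot d_{23}[x],
\]
so $[x]$ is a map of cogroups. Next, apply the morphism $X+X+X\to X+X$ that kills the third summand to the equation $d_{12}=d_{13}\cdot d_{23}^{-1}$. This gives $1_{DX}=[\eps]$. Hence every map of cogroups $h\co S\to\Gamma X$ satisfies $h=[\eps]\circ h=[\eps h]$.
\end{proof}

Thus $\Gamma X$ represents the presheaf of groups $S\mapsto X(S)$. We call such cogroups \emph{cofree}.

By Beck's theorem $F$ is comonadic. We spell this out for a cogroup $Q$, putting $W=FQ$. The unit embeds $Q$ in $\Gamma W$, so elements of $Q$ are elements of $W$, and a morphism $W\to Z$ amounts to a map $Q\to\Gamma Z$. Let $\gamma\co W\to DW$ be the morphism with $\gamma q=[q]$ for $q\in Q$. Then
\begin{equation}\label{eq:Q}
Q=\{w\in W\mid\gamma w=[w]\}.
\end{equation}
That is, $Q$ is the equaliser of the maps $d,d'\co Q^0\to Q^1$, where $Q^0=\Gamma W$, $Q^1=\Gamma DW$, $d(w)=\gamma w$ and $d'(w)=[w]$. The image of this equaliser under $F$ is split by $r=\eps_W$ and $t=\eps_{DW}$:
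\begin{equation}\label{eq:split}
r\circ\gamma=1,\qquad t\circ Fd'=1,\qquad t\circ Fd=\gamma\circ r.
\end{equation}

\subsection{Homomorphisms and actions}
For $b\in B$ and $w\in W$, let $\cj bw$ be the element $bwb^{-1}$ of $B\flat W\subseteq B+W$.

\begin{lemma}\label{lem:product}
For $B\in\C$ and $Q\in\G$, the product $\Gamma B\times Q$ exists in $\G$, and there is an isomorphism
\[
F(\Gamma B\times Q)\cong DB+B\flat FQ,\qquad (b,q)\mapsto[b]\cdot\cj bq,
\]
natural in $Q$. Consequently, the formula $\varphi(b,q)=f(\cj bq)$ gives a bijection between morphisms $f\co B\flat FQ\to Z$ and maps $\varphi\co\Gamma B\times Q\to\Gamma Z$ with $\varphi(b,0)=1$.
\end{lemma}

\begin{proof}
Suppose first that $Q=\Gamma W$, so that the product is $\Gamma(B\times W)$. We compute the kernel of
\[
(B_1\times W_1)+(B_2\times W_2)\to B\times W
\]
in two steps, using subscripts to distinguish copies. Over $W$, the domain is obtained from $W_1+W_2$ by gluing on $B_1\times W_1$ along the section $W_1$ and $B_2\times W_2$ along the section $W_2$. Each gluing is a coproduct of points over $W$. So the kernel of the morphism to $W$ is $B_1+DW+B_2$.

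This object maps to $B$ by $\langle1,0,1\rangle$. With the section $B_2$, it is the coproduct of the points $B_1+B_2$ and $B_2+DW$. Hence $D(B\times W)\cong DB+B\flat DW$. The stated formula holds because
\[
[(b,w)]=b_1w_1w_2^{-1}b_2^{-1}=(b_1b_2^{-1})\cdot(b_2[w]b_2^{-1}).
\]
The formula determines the isomorphism, and shows that it is natural for all maps between cofree cogroups $Q$.

For general $Q$, it follows that $F$ sends the pair $\Gamma B\times Q^0\rightrightarrows\Gamma B\times Q^1$ to the image of the split pair $(Fd,Fd')$ under $DB+B\flat-$. So $F$ creates its equaliser. This equaliser is $\Gamma B\times Q$, and its underlying object is $DB+B\flat FQ$. For the last claim, note that $\varphi(b,0)=1$ says that the corresponding morphism vanishes on $DB$.
\end{proof}

\begin{prop}\label{prop:hom}
The formula $\varphi(b,w)=f(\cj bw)$ gives a bijection between morphisms $f\co B\flat W\to Z$ and maps $\varphi\co\Gamma B\times\Gamma W\to\Gamma Z$ such that $\varphi(b,ww')=\varphi(b,w)\varphi(b,w')$. Moreover, morphisms out of $B\flat(B'\flat W)$ are determined by their values on the elements $\cj b{(\cj{b'}w)}$.
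\end{prop}

\begin{proof}
Regard $W+W$ as a point over $W$, by the codiagonal and the second injection. Let $\alpha\co W\flat DW\to DW$ be its algebra structure, and let $\tau$ be the trivial algebra structure on $DW$. Then
\begin{equation}\label{eq:alpha}
\alpha(\cj w{[w']})=w_2w'_1(w'_2)^{-1}w_2^{-1}=[w]^{-1}[ww'],\qquad\tau(\cj w{[w']})=[w'].
\end{equation}
By (P1), morphisms $h\co DW\to Z$ with $h\alpha=h\tau$ correspond to morphisms of points $W+W\to W\times Z$. These in turn correspond to morphisms of the form $\langle g,0\rangle\co W+W\to Z$, and then $h=g\eps$. So $\eps$ is the coequaliser of the reflexive pair $(\alpha,\tau)$.

In particular $\eps$ is a regular epimorphism. By Lemma~\ref{lem:product} and (P2), so is the composite $D(B'\times W)\to B'\flat DW\to B'\flat W$, which sends $[(b',w)]$ to $\cj{b'}w$. Applying $B\flat-$ and using Lemma~\ref{lem:product} again gives the last claim.

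By (P2), morphisms $B\flat W\to Z$ correspond to morphisms $f\co B\flat DW\to Z$ that coequalise $B\flat\alpha$ and $B\flat\tau$. Put $\varphi(b,w)=f(\cj b{[w]})$. By the last claim and~\eqref{eq:alpha}, the condition on $f$ reads $\varphi(b,w)^{-1}\varphi(b,ww')=\varphi(b,w')$. Lemma~\ref{lem:product} now gives the bijection.
\end{proof}

\begin{cor}\label{cor:full}\leavevmode
\begin{enumerate}
\item Every homomorphism $\Gamma W\to\Gamma Z$ is induced by a unique morphism $W\to Z$.
\item Every action of $\Gamma B$ on $\Gamma W$ by group automorphisms is the conjugation action of a split extension in $\C$, unique up to isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is the case $B=0$ of Proposition~\ref{prop:hom}. In (ii), the action $\varphi$ corresponds to a unique $\xi\co B\flat W\to W$. The unit law for $\xi$ says that $\varphi(1,w)=w$. The associative law, evaluated at $\cj b{(\cj{b'}w)}$, says that $\varphi(b,\varphi(b',w))=\varphi(bb',w)$. So $\xi$ is an algebra structure, and (P1) applies.
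\end{proof}

\subsection{Products of cogroups}
We shall need Lemma~\ref{lem:product} with parameters that are not cofree.

\begin{prop}\label{prop:products}
The category $\G$ has finite products. For every cogroup $Q$, the morphism $F(S\times Q)\to F(S\times\Gamma FQ)$ has a retraction $r_S$, natural in $S\in\G$, which for $S=\Gamma B$ is $DB+B\flat\eps_{FQ}$.
\end{prop}

\begin{proof}
Put $T_B=DB+B\flat-$. By Proposition~\ref{prop:hom}, a map $g\co\Gamma B\to\Gamma B'$ induces morphisms $T_BW\to T_{B'}W$ with $[b]\mapsto[gb]$ and $\cj bw\mapsto\cj{gb}w$. They are natural in $W\in\C$, and for $W=FP$ they agree with $F(g\times P)$. Applying $T_B$ to the morphism $t$ of~\eqref{eq:split}, we therefore obtain morphisms
\[
t_S\co F(S\times Q^1)\to F(S\times Q^0)
\]
natural in the cofree cogroup $S=\Gamma B$. With $d_S=F(S\times d)$ and $d'_S=F(S\times d')$, they satisfy
\begin{equation}\label{eq:contract}
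t_Sd'_S=1,\qquad d_St_Sd_S=d'_St_Sd_S.
\end{equation}

Now let $S$ be arbitrary. Since $Q^k$ is cofree, Lemma~\ref{lem:product} shows that $S\times Q^k$ exists and that $F(S\times Q^k)$ is the equaliser of $F(S^0\times Q^k)\rightrightarrows F(S^1\times Q^k)$. So $t_{S^0}$ restricts to a morphism $t_S$. This extends the previous definition, is natural in $S$, and still satisfies~\eqref{eq:contract}.

By~\eqref{eq:contract}, $t_Sd_S$ is idempotent and its splitting is a split equaliser of $d_S$ and $d'_S$. Hence $F$ creates an equaliser of $S\times d$ and $S\times d'$, which is the product $S\times Q$. The splitting provides $r_S$. For cofree $S$ it has the stated form by~\eqref{eq:split}.
\end{proof}

A map $S\times Q\to P$ will be called a \emph{family} of maps from $Q$ to $P$, at stage $S$. A family $S\times\Gamma W\to\Gamma Z$ is \emph{affine} if it is obtained by substituting an element of $B(S)$, for some $B\in\C$, in a map $\psi\co\Gamma B\times\Gamma W\to\Gamma Z$ whose \emph{linear part} $\psi(b,1)^{-1}\psi(b,w)$ is multiplicative in $w$. Two affine families can be presented using the same $B$, by taking a product. In particular, affine families are closed under composition.

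\begin{cor}\label{cor:extension}
Every family $\varphi\co S\times Q\to\Gamma Z$ has an extension $\bar\varphi\co S\times\Gamma FQ\to\Gamma Z$, natural in $S$. If $S$ is cofree then $\bar\varphi$ is affine. For arbitrary $S$, any affine extension of $\varphi$ equals $\bar\varphi$.
\end{cor}

\begin{proof}
Define $\bar\varphi$ by composing with $r_S$. Let $S=\Gamma B$, and write $\varphi(b,q)=\varphi(b,0)f(\cj bq)$ by Lemma~\ref{lem:product}. Then $\bar\varphi(b,w)=\varphi(b,0)f(\cj bw)$, which is affine. By Proposition~\ref{prop:hom} every affine extension has this form for some $f$, and $f$ is determined by the values $f(\cj bq)$. This proves the last claim for cofree $S$. The general case follows by naturality, since an affine family is obtained by substitution from one at a cofree stage.
\end{proof}

\section{The recognition theorem}\label{sec:recognition}

Until the end of Section~\ref{sec:reconstruction}, we assume that $\C$ is LACC and action representable.

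\subsection{Function groups}

\begin{lemma}\label{lem:exp}
For $B,Z\in\C$ there is an object $Z^B$ such that $Z^B(S)$ is, naturally in $S$, the group of families $\varphi\co S\times\Gamma B\to\Gamma Z$ with $\varphi(0,b)=1$, under pointwise multiplication.
\end{lemma}

\begin{proof}
Let $R$ be right adjoint to $K_B$, put $Z^B=K_BRZ$, and let $e\co Z^B\to Z$ be the counit. By adjointness $\C(FS,Z^B)\cong\C(B\flat FS,Z)$, and by Lemma~\ref{lem:product} this is the stated set of families. The bijection sends $n\in Z^B(S)$ to the family $b\mapsto e(bnb^{-1})$, with conjugation taken in $RZ$. So it is a homomorphism.
\end{proof}

\begin{lemma}\label{lem:affine}
Every family $\varphi\co S\times Q\to\Gamma Z$ extends to a unique affine family $S\times\Gamma FQ\to\Gamma Z$.
\end{lemma}

\begin{proof}
Uniqueness is part of Corollary~\ref{cor:extension}. The family $\bar\varphi(s,w)\bar\varphi(0,w)^{-1}$ is an element $n$ of $Z^{FQ}$ at stage $S$. Define $\Phi\co\Gamma(Z^{FQ})\times Q\to\Gamma Z$ by $\Phi(m,q)=m(q)\varphi(0,q)$. Substituting $n$ in $\Phi$ gives $\varphi$, so substituting $n$ in $\bar\Phi$ gives an affine extension of $\varphi$.
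\end{proof}

In particular, a family of maps from $Q$ to $P$ extends to an affine family from $\Gamma FQ$ to $\Gamma FP$. By uniqueness, this respects identities and composition.

\subsection{Symmetric groups}
For a cogroup $Q$, let $\Sym(Q)(S)$ be the group of invertible families $\sigma\co S\times Q\to Q$ with $\sigma(0,q)=q$, under composition. This defines a presheaf of groups $\Sym(Q)$. An \emph{action} of $B\in\C$ on $Q$ is a homomorphism $\Gamma B\to\Sym(Q)$; it need not fix the base point of $Q$. Our aim is to show that $\Sym(Q)$ comes from an object of $\C$.

Every element of $\Hol(W)$ is uniquely a product $ca$, with $c\in W$ and $a\in\Aut(W)$. We let it act on $\Gamma W$ by the affine family $w\mapsto c\cdot awa^{-1}$.

\begin{lemma}\label{lem:faithful}
The homomorphism $\Gamma\Hol(W)\to\Sym(\Gamma W)$ is injective at every stage.
\end{lemma}

\begin{proof}
If $ca$ acts trivially, then $c=1$ and $a$ commutes with all $w\in W$. Consider the two homomorphisms $\Gamma\Aut(W)\to\Gamma(\Hol(W)^W)$ that send $a$ to $w\mapsto waw^{-1}$ and to $w\mapsto a$. By Corollary~\ref{cor:full}(i) they come from morphisms. The elements of their equaliser $N$ are exactly those $a$ that commute with all $w$. By Corollary~\ref{cor:full}(ii), the split extension classified by the inclusion $N\to\Aut(W)$ is trivial. So this inclusion is the zero morphism, and $N=0$.
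\end{proof}

\begin{lemma}\label{lem:agree}
Let $B\in\C$ and $Q\in\G$.
\begin{enumerate}
\item Every action of $B$ on $Q$ is induced by a unique morphism $B\to\Hol(FQ)$.
\item Given two actions of $B$ on $Q$, the elements of $B$ on which they agree are the elements of a subobject of $B$.
\item Given an action of $B$ on $Q$ and an automorphism $\theta$ of the cogroup $Q$, the elements of $B$ that commute with $\theta$ are the elements of a subobject of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine}, an action on $Q$ extends to an affine action $\psi$ on $\Gamma FQ$. Its linear part is an action by automorphisms. By Corollary~\ref{cor:full}(ii), this is induced by a morphism $a\co B\to\Aut(FQ)$. The map $b\mapsto\psi(b,1)\cdot a(b)$ into $\Gamma\Hol(FQ)$ then induces $\psi$. It is a homomorphism by Lemma~\ref{lem:faithful}, and so comes from a morphism.

By Lemmas~\ref{lem:affine} and~\ref{lem:faithful}, an element of $\Hol(FQ)$ at any stage is determined by its effect on $Q$. This gives uniqueness in (i). It also shows that the equaliser of the two morphisms $B\to\Hol(FQ)$ is the subobject required in (ii). For (iii), apply (ii) to the action and its conjugate by $\theta$.
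\end{proof}

\begin{lemma}\label{lem:sigma}
The elements of $\Hol(FQ)$ that carry $Q$ into $Q$ are the elements of a subobject $\Sigma(Q)$.
\end{lemma}

\begin{proof}
Put $W=FQ$ and $H=\Hol(W)$. The action of $H$ on $\Gamma W$ extends to an affine action on $\Gamma DW$. We write it $h\bullet v$, so that $h\bullet[w]=[hw]$, and we write $h*v$ for its linear part. Thus $h\bullet(uv)=(h\bullet u)(h*v)$.

Consider two actions of $H$ on $\Gamma(W\times DW)$. The first is $(w,v)\mapsto(hw,h*v)$. The second is obtained from $(w,v)\mapsto(hw,h\bullet v)$ by precomposing with the automorphism $\theta(w,v)=(w,\gamma w\cdot v)$ and postcomposing with $\theta^{-1}$. They agree on $h$ if and only if
\[
\gamma(hw)=h\bullet\gamma w\quad\text{for all }w\in W.
\]
Both sides are affine families in $w$, so they are equal if and only if they agree on $Q$. For $q\in Q$ the right-hand side is $h\bullet[q]=[hq]$. By~\eqref{eq:Q}, the condition therefore says that $hq\in Q$ for all $q\in Q$. Now apply Lemma~\ref{lem:agree}(ii).
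\end{proof}

The object $\Sigma(Q)$ acts faithfully on $Q$, so we regard $\Gamma\Sigma(Q)$ as a subgroup of $\Sym(Q)$. By Lemma~\ref{lem:agree}(i), it contains the image of every action of an object of $\C$ on $Q$. In particular, it is stable under conjugation by automorphisms of $Q$.

\begin{prop}\label{prop:whitehead}
For every cogroup $Q$ we have $\Gamma\Sigma(Q)=\Sym(Q)$.
\end{prop}

\begin{proof}
Let $\sigma\in\Sym(Q)(S)$ and $W=FQ$. The affine extension of $\sigma$ has the form $w\mapsto c\cdot\alpha(w)$, where $c\in W(S)$ and $\alpha\in\Sym(\Gamma W)(S)$ is multiplicative. It suffices to show that $\alpha$ is induced by an element of $\Aut(W)$.

Let $P=\Gamma(W\times W)$. Consider the following three families of permutations of $P$:
\[
s_1^\alpha(u,v)=(u,\ \alpha(u)v),\qquad
s_2^\alpha(u,v)=(\alpha^{-1}(v)^{-1}u,\ v),\qquad
s_3^\alpha(u,v)=(u,\ v\alpha(u)).
\]
Let $s_1,s_2,s_3$ be the automorphisms of $P$ obtained by replacing $\alpha$ with the identity. Since $\alpha$ is multiplicative, applying $s_1^\alpha$, $s_2^\alpha$ and $s_3^\alpha$ in turn gives
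\[
(u,v)\mapsto(u,\alpha(u)v)\mapsto(\alpha^{-1}(v)^{-1},\alpha(u)v)\mapsto(\alpha^{-1}(v)^{-1},\alpha(u)).
\]
Therefore
\begin{equation}\label{eq:whitehead}
\alpha\times\alpha^{-1}=(s_3s_2s_1)^{-1}s_3^\alpha s_2^\alpha s_1^\alpha .
\end{equation}

The object $W^W$ acts on $P$ in three ways, with $\varphi$ sending $(u,v)$ to $(u,\varphi(u)v)$, to $(\varphi(v)u,v)$ and to $(u,v\varphi(u)^{-1})$. The families
\[
\varphi_1(u)=\alpha(u)u^{-1},\qquad\varphi_2(v)=\alpha^{-1}(v)^{-1}v,\qquad\varphi_3(u)=\alpha(u)^{-1}u
\]
are trivial at the base point of $S$, so they are elements of $W^W$. Under the $i$-th action, $\varphi_i$ acts as $s_i^\alpha s_i^{-1}$. Hence $s_i^\alpha s_i^{-1}\in\Sigma(P)$. By~\eqref{eq:whitehead} and stability under conjugation, $\alpha\times\alpha^{-1}\in\Sigma(P)$.

Let $\Sigma(P)$ act diagonally on $P\times P$. By Lemma~\ref{lem:agree}(iii), there is a subobject $B\subseteq\Sigma(P)$ whose elements are those commuting with the two automorphisms
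\[
(x,x')\mapsto(xx',x'),\qquad((u,v),(u',v'))\mapsto((u',v),(u,v')).
\]
An element $h$ commutes with the first exactly when it is multiplicative, and with the second exactly when it has the form $h_1\times h_2$. So $h\mapsto h_1$ is an action of $B$ on $\Gamma W$ by automorphisms, and it is induced by a morphism $B\to\Aut(W)$. The image of $\alpha\times\alpha^{-1}\in B(S)$ under this morphism induces $\alpha$.
\end{proof}

\subsection{Reconstruction}\label{sec:reconstruction}

\begin{theo}\label{thm:reconstruction}
Let $\C$ be a semi-abelian category that is LACC and action representable. Then the category $\G$ of cogroups in $\C$ has finite products, and $\Gamma\co\C\to\Grp(\G)$ is an equivalence.
\end{theo}

\begin{proof}
Products exist by Proposition~\ref{prop:products}, and $\Gamma$ is fully faithful by Corollary~\ref{cor:full}. Let $G$ be a group in $\G$; its unit is necessarily its base point. The object $\Sigma(G)$ acts on $G\times G$ through the first factor. By Lemma~\ref{lem:agree}(iii), the elements that commute with $(g,h)\mapsto(gh,h)$ form a subobject $X$ of $\Sigma(G)$. By Proposition~\ref{prop:whitehead},
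\[
\Gamma X=\{\sigma\in\Sym(G)\mid\sigma(gh)=\sigma(g)h\text{ for all }g,h\}.
\]
This is the group of left translations of $G$, which is isomorphic to $G$.
\end{proof}

\subsection{Cartesian closed categories}
Let $\Fam(\D)$ be the free completion of a category $\D$ under coproducts. Its objects are the set-indexed families of objects of $\D$, and its \emph{connected} objects are the one-member families. We identify these with the objects of $\D$.

\begin{theo}\label{thm:recognition}
For a locally presentable semi-abelian category $\C$, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ is LACC and action representable;
\item $\C\simeq\Grp(\D)$, where $\D$ is a pointed locally presentable category in which every functor $-\times Q$ preserves connected colimits;
\item $\C$ is equivalent to the category of connected groups in a finitely complete cartesian closed category of the form $\Fam(\D)$, with $\D$ pointed.
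\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, one can take $\D$ to be the category of cogroups in $\C$.
\end{theo}

\begin{proof}
Assume (i). The category $\G$ is cocomplete. It is built from $\C$ by inserters and equifiers of accessible functors, so it is accessible~\cite[2.72 and 2.76]{AR94}, and hence locally presentable. The functor $B\flat-$ is a left adjoint. By Lemma~\ref{lem:product}, $F(-\times\Gamma B)$ therefore preserves connected colimits. By Proposition~\ref{prop:products}, $F(-\times Q)$ is a retract of such a functor, and so preserves them too. Since $F$ creates colimits, so does $-\times Q$. Now (ii) follows from Theorem~\ref{thm:reconstruction}.

Assume (ii). The category $\Fam(\D)$ is complete and its connected objects are closed under products, so its connected groups form $\Grp(\D)$. Fix $Q\in\D$. The functor $\D\to Q/\D$ sending $S$ to $(0,1)\co Q\to S\times Q$ preserves the initial object and connected colimits. It is therefore cocontinuous and has a right adjoint. So for each $f\co Q\to P$ there is an object $[Q,P]_f$ representing
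\[
S\mapsto\{\varphi\co S\times Q\to P\mid\varphi(0,-)=f\}.
\]
Given a family $(P_j)$, the family of all $[Q,P_j]_f$, indexed by $j$ and $f\co Q\to P_j$, has the universal property of $(P_j)^Q$ with respect to connected objects. It then has it for all objects, because products in $\Fam(\D)$ distribute over coproducts. The exponential by a family $(Q_i)$ is the product of the exponentials by the $Q_i$. This proves (iii).

Assume (iii), and put $\E=\Fam(\D)$. The rest is the argument of~\cite{BJK05a,Gra12a}, followed by passage to identity components. Since $\D$ is pointed, the index set of $X\in\E$ is $\E(1,X)$, so connected objects are closed under finite limits. Hence the identity component $G_0$ of a group $G$ is a subgroup, and every homomorphism from a connected group to $G$ factors through it. Also, a semidirect product of connected groups is connected. So split extensions of connected groups correspond to actions by automorphisms.

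Actions on $W$ are represented by the identity component of the internal automorphism group of $W$. Now let $B$ and $Z$ be connected groups, and let $B$ act on the exponential $Z^B$ by $(b\varphi)(b')=\varphi(b'b)$. The subgroup $(Z^B)_0$ is invariant. If $B$ acts on a connected group $N$, then homomorphisms $f\co N\to Z$ correspond to equivariant homomorphisms $N\to(Z^B)_0$, by $n\mapsto(b\mapsto f(bn))$. So $Z\mapsto(Z^B)_0\rtimes B$ is right adjoint to $K_B$. This proves (i).
\end{proof}

\begin{es}
For groups, $\G$ is the category of pointed sets. In an abelian category every object is uniquely a cogroup, so $\G=\C$. Connectedness cannot be omitted in this case. Indeed, if all groups in a finitely complete cartesian closed category are commutative, then the symmetry and the shear of $A\times A$ commute for every group $A$, which forces $A$ to be trivial.
\end{es}

Lie algebras over a commutative ring form an action representable~\cite{BJK05b} and LACC~\cite{Gra12b} semi-abelian variety. We obtain the following statement, which has no hypothesis on the characteristic or on flatness.

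\begin{cor}
The category of Lie algebras over any commutative ring is equivalent to the category of connected groups in a cartesian closed category. \qed
\end{cor}

\begin{es}\label{ex:independence}
Neither condition in Theorem~\ref{thm:recognition}(i) implies the other. Boolean rings are action representable but not LACC~\cite{BJK05b,Gra12a}. The converse is raised in~\cite{DMV26}, and the following example shows that it fails too.

Pro-$p$ groups are algebraically extensive. Indeed, continuous actions of $B$ on $X$ and $Y$ induce a continuous action on their free pro-$p$ product, as one sees by passing to finite invariant quotients of $X$ and $Y$. The resulting semidirect product is the coproduct of the two points. Let $\mathcal P$ be the category of countably based free pro-$p$ groups, which is closed under finite coproducts and closed subgroups. Let $\V$ be the category of finite-product-preserving functors $\mathcal P^{\mathrm{op}}\to\Set$. It is a pointed many-sorted variety with a group structure on each sort, so it is semi-abelian.

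The restricted Yoneda functor $N$ from pro-$p$ groups to $\V$ preserves limits, and finite coproducts of objects of $\mathcal P$. Hence $B\flat X+B\flat Y\to B\flat(X+Y)$ is invertible in $\V$ for representable $B,X,Y$. Both sides preserve sifted colimits, because kernels of split epimorphisms of groups do. So the comparison is always invertible, and $B\flat-$ is cocontinuous. By (P1), $K_B$ is cocontinuous, and so $\V$ is LACC.

The two elementary matrices define two actions of $N(\mathbb Z_p)$ on $N(\FF_p^2)$. If $\V$ were action representable, they would extend to an action of the coproduct. Evaluating at the sort $\mathbb Z_p$, we would find a finite abstract quotient of a pro-$p$ group containing $\mathrm{SL}_2(\FF_p)$. But a pro-$p$ group is $q$-divisible for every prime $q\neq p$, so its finite quotients are $p$-groups.
\end{es}

\section{A complete isoregular theory of groups}\label{sec:theory}

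\subsection{Diagram lemmas}
A \emph{diagram condition} consists of a finitely presentable category $\mathbf d$, finitely many hypotheses and one conclusion. Each of these asserts that a specified finite cone in $\mathbf d$ is a limit, or that a specified finite cocone is a colimit. The condition holds in $\C$ if every functor $\mathbf d\to\C$ that satisfies the hypotheses satisfies the conclusion.

A \emph{diagram lemma} is defined in the same way, except that each assertion says that a finite cone is a limit or that a morphism is a regular epimorphism. In a semi-abelian category, such assertions express equality of morphisms, invertibility, monomorphisms, kernels, images and exact sequences. A conservative regular functor between regular categories preserves and reflects both kinds of assertion. So every diagram lemma that holds in its codomain holds in its domain.

\subsection{Faithful flatness}
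Let $\C$ be algebraically extensive, and assume:
\begin{enumerate}[label=(F\arabic*)]
\item every functor $B+-\co\C\to\C$ preserves equalisers of coreflexive pairs.
\end{enumerate}
A functor that preserves such equalisers in each variable preserves them jointly. So finite copowers preserve them, and $F$ creates them. Let $Q$ be a cogroup and $p\co X\to FQ$ a morphism. The two maps
\[
\Gamma X\to\Gamma(X\times DFQ),\qquad x\mapsto(x,\gamma px),\quad x\mapsto(x,[px]),
\]
have a common retraction. By~\eqref{eq:Q}, their equaliser is the cogroup
\[
X|_Q=\{x\in X\mid px\in Q\}.
\]

\begin{defi}
A category is \emph{faithfully flat} if it is semi-abelian, algebraically extensive, and satisfies (F1) and
\begin{enumerate}[label=(F\arabic*),start=2]
\item for every cogroup $Q$ and every regular epimorphism $p\co X\to FQ$, with kernel pair $R$, the fork $F(R|_Q)\rightrightarrows F(X|_Q)\to FQ$ is a coequaliser.
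\end{enumerate}
We write $\FFl$ for the 2-category of small faithfully flat categories, functors preserving finite limits and colimits, and natural transformations.
\end{defi}

\begin{lemma}\label{lem:grp}
The category $\Grp$ and every abelian category are faithfully flat.
\end{lemma}

\begin{proof}
In $\Grp$, the coproduct of the points $X\rtimes B$ and $Y\rtimes B$ is $(X+Y)\rtimes B$. The two homomorphisms in a coreflexive pair $f,g$ are injective, so $B+f$ and $B+g$ send reduced words to reduced words. They agree on a word exactly when they agree on each letter, which gives (F1). By Kan's theorem, the fork in (F2) is the image under the free group functor of the surjection of pointed sets $p^{-1}(Q)\to Q$ and its kernel pair. So it is a coequaliser.

In an abelian category, $K_B$ is an equivalence, $B+-$ preserves equalisers, and $X|_Q=X$.
\end{proof}

\begin{prop}\label{prop:isoregular}
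There is a finite isoregular theory $\TT_{\mathsf{grp}}$ whose 2-category of models in $\Cat$ is $\FFl$.
\end{prop}

\begin{proof}
Among categories with finite limits and colimits, the faithfully flat ones are defined by finitely many diagram conditions. This is clear for the semi-abelian axioms, algebraic extensivity and (F1). In (F2), the cogroup $Q$ and the morphism $p$ are given by finitely many morphisms and equations. The fork is built from them in finitely many steps, each forming a finite limit, a finite colimit or an induced morphism. This includes the cogroup structure of $DX$, by the proof of Proposition~\ref{prop:cofree}. Let $\mathbf d$ be presented by all these objects and morphisms, with their defining equations, and take the universal properties used as hypotheses.

For a finite category $\mathbf b$, \cite[Lemma~6.2.1]{GT26} gives a finite isoregular theory of categories with $\mathbf b$-limits, in which a relation symbol denotes the limit cones. There is a dual theory for colimits. Take the union of these theories over the finitely many shapes occurring above, together with terminal and initial objects, pullbacks and pushouts. Each diagram condition is then a quantifier-free sequent in one variable of arity $\mathbf d$, and adding these sequents gives an isoregular theory. Diagram conditions pass from a category to its arrow category. By \cite[Proposition~6.1.1]{GT26}, the sequents may therefore be tested on objects, so the models are as claimed.
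\end{proof}

\subsection{Completeness}

\begin{theo}\label{thm:completeness}
Every small faithfully flat category admits a conservative regular functor to $\Grp$. Consequently, a diagram lemma holds in all models of $\TT_{\mathsf{grp}}$ if and only if it holds in $\Grp$.
\end{theo}

\begin{proof}
Let $\C$ be small and faithfully flat. Call a map in $\G$ a \emph{cover} if it has the form $X|_Q\to Q$ for a regular epimorphism $p\co X\to FQ$. Its pullback along $g\co Q'\to Q$ is $(FQ'\times_{FQ}X)|_{Q'}\to Q'$, which is again a cover. So the covers form a coverage, and its sheaves form a topos $\E$~\cite[C2.1]{Joh02}.

The kernel pair of the cover $X|_Q\to Q$ is $R|_Q$. So (F2) says that every $\Gamma Z$ is a sheaf. The functor $\Gamma\co\C\to\Grp(\E)$ preserves finite limits, and it is conservative by Corollary~\ref{cor:full}. Let $X\to Y$ be a regular epimorphism. An element $y\co FQ\to Y$ lifts to $X$ on the cover $(FQ\times_YX)|_Q\to Q$. So $\Gamma X\to\Gamma Y$ is an epimorphism of sheaves.

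Choose a small full subcategory of $\E$ that contains all $\Gamma X$ and is closed under finite limits and images. By Barr's theorem~\cite{Bar71}, this small regular category has a jointly conservative set of regular functors $M_i$ to $\Set$. Then $X\mapsto\prod_iM_i\Gamma X$ is a conservative regular functor $\C\to\Grp$.

It follows that every diagram lemma true in $\Grp$ holds in $\C$. Conversely, every diagram of groups lies in a small full subcategory closed under finite limits and colimits. By Lemma~\ref{lem:grp}, that subcategory is a model of $\TT_{\mathsf{grp}}$.
\end{proof}

The free constructions of~\cite{GT26} now detect which regular categories can be represented in groups.

\begin{cor}
The 2-category $\FFl$ is accessible with flexible limits, and its forgetful 2-functor to the 2-category $\Reg$ of small regular categories has a left biadjoint. The unit at $\mathcal R$ is conservative if and only if $\mathcal R$ admits a conservative regular functor to $\Grp$.
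\end{cor}

\begin{proof}
By \cite[Theorem~5.2.2]{GT26}, both 2-categories are accessible, with flexible limits and sufficiently filtered colimits computed in $\Cat$. The forgetful 2-functor preserves these, so it has a left biadjoint by \cite[Theorem~5.1.3]{GT26}. If the unit is conservative, compose it with the functor of Theorem~\ref{thm:completeness}. Conversely, a conservative regular functor $\mathcal R\to\Grp$ takes values in a small faithfully flat subcategory. So it factors through the unit up to isomorphism, and the unit is conservative.
\end{proof}

\section{Diagram lemmas have no finite basis}\label{sec:grid}

\subsection{The grid lemmas}
Consider a grid of $n\times n$ squares. Choose a boundary edge $e_0$, and order the four edges of each square.

\begin{defi}
The \emph{grid lemma} $L_n$ is the following diagram lemma. Let $m\co A\times A\to A$ satisfy $m\circ(1,0)=m\circ(0,1)=1_A$ and $m\circ(1,1)=0$. Let $f_e\co A\to Z$ be a morphism for each edge $e$. Suppose that:
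\begin{enumerate}
\item for each square, with edges $e_1,\dots,e_4$, there is a morphism $A^3\to Z$ that restricts to $f_{e_1},f_{e_2},f_{e_3}$ on the three factors and to $f_{e_4}$ on the diagonal;
\item $f_e=0$ for every boundary edge $e\neq e_0$.
\end{enumerate}
Then $f_{e_0}=0$.
\end{defi}

\begin{lemma}
Every $L_n$ holds in $\Grp$.
\end{lemma}

\begin{proof}
Let $a\in A$. Then $a^2=m(a,1)m(1,a)=m(a,a)=1$. Direct the edges rightwards and downwards, and label $e$ by $f_e(a)$. The four labels of a square commute, have square $1$, and have product $1$. So the two paths around the square have the same product. By pasting, the same holds for the two paths around the boundary, and hence $f_{e_0}(a)=1$.
\end{proof}

\subsection{Varieties with an approximate group law}

\begin{prop}\label{prop:varieties}
For every $N\geq2$ there is a semi-abelian variety $\V_N$ in which some $L_n$ fails, and which has unary terms $j_k,r_k$ and binary terms $m_k$, for $k<N$, satisfying the following identities whenever the indices are in range:
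\begin{gather*}
r_kj_kx=x,\qquad m_k(x,0)=j_kx,\qquad m_k(x,x)=0,\qquad m_k(x,y)=m_k(y,x),\\
j_{k+1}m_k(x,y)=m_{k+1}(j_kx,j_ky),\qquad m_{k+1}(m_k(x,y),j_kz)=m_{k+1}(j_kx,m_k(y,z)).
\end{gather*}
\end{prop}

\begin{proof}
Put $\ell=2^{N+3}$ and $n=2\ell$. Let $W$ be the $\FF_2$-vector space whose basis consists of $e_0$ and the interior edges of the $n\times n$ grid. The other boundary edges denote $0$ in $W$. Write $|v|$ for the size of the support of $v$. For a set $S$ of squares, let $\partial S\in W$ be the sum of the four edges of each of its members.

\emph{An isoperimetric estimate.} We claim that
\begin{equation}\label{eq:iso}
|\partial S|\leq\ell\ \text{ and }\ |S|\leq2\ell^2\quad\text{imply}\quad|S|\leq\ell^2.
\end{equation}
Call a row or column \emph{mixed} if it meets both $S$ and its complement. A mixed row contains an interior vertical edge of $\partial S$, so there are at most $\ell$ mixed rows. Likewise there are at most $\ell$ mixed columns. Since $\ell<n$, some row and some column are unmixed. Every row meets every column, so the unmixed rows and columns all lie in $S$ or all lie in its complement. The other set has at most $\ell^2$ squares. The complement of $S$ has at least $2\ell^2$, which proves~\eqref{eq:iso}.

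\emph{A partial group.} For $k\leq N$, let $W_k=\{v\mid|v|\leq2^{k+2}\}$. For $v,v'\in W_N$, write $v\sim v'$ if $v+v'=\partial S$ for some $S$ with $|S|\leq\ell^2$. By~\eqref{eq:iso}, applied to symmetric differences, this is an equivalence relation, and it is respected by the additions $W_k\times W_k\to W_{k+1}$. Moreover $e_0\not\sim0$, because $\partial S=e_0$ forces $S$ to be the whole grid.

Let $E$ be a countably infinite $\FF_2$-vector space, and put $Z_k=(W_k/{\sim})\times E$. We obtain countably infinite sets $Z_0\subseteq\dots\subseteq Z_N$, with compatible additions $Z_k\times Z_k\to Z_{k+1}$. They satisfy the laws of an $\FF_2$-vector space wherever these are defined. Put $Z=Z_0$, and identify the class of $v\in W_0$ with the corresponding element of $(W_0/{\sim})\times\{0\}$. For a square $t$, let $U_t\subseteq Z$ consist of the classes of sums of edges of $t$. This is a finite $\FF_2$-vector space, in which the four edges sum to $0$. Let $U$ be the union of the $U_t$.

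\emph{The variety.} Call an operation $f\co Z^r\to Z$ \emph{admissible} if there is $\lambda\in\FF_2^r$ such that $f(u_1,\dots,u_r)=\sum_i\lambda_iu_i$ whenever the $u_i$ lie in a common $U_t$. Let $\V_N$ be the variety generated by $Z$, equipped with all admissible operations. These include the constant $0$ and preserve it, so $\V_N$ is pointed.

For $y\in Z$, define an involution $s(-,y)$ of $Z$ as follows. If $y\in U$, put $s(x,y)=x+y$ when $x$ and $y$ lie in a common $U_t$, and $s(x,y)=x$ otherwise. If $y\notin U$, let $s(-,y)$ be the transposition of $0$ and $y$. Then $s$ is admissible, $s(x,x)=0$ and $s(s(x,y),y)=x$. A pointed variety with such a term is semi-abelian~\cite{BJ03}.

Let $A$ be the subalgebra $\{0,e_0\}\cong\FF_2$ of $Z$. An admissible operation acts on $A$ and on every $U_t$ by the same linear formula. So every linear map from a power of $A$ to $A$, or to some $U_t$, is a homomorphism. Take for $m$ the addition of $A$, and let $f_e$ send $e_0$ to $e$. The hypotheses of $L_n$ hold, but $f_{e_0}\neq0$.

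\emph{The terms.} Since $U$ is finite, there are bijections $\beta_k\co Z_k\to Z$ that fix $U$ pointwise. Put
\[
j_k(x)=\beta_{k+1}\beta_k^{-1}(x),\qquad m_k(x,y)=\beta_{k+1}(\beta_k^{-1}x+\beta_k^{-1}y),
\]
and let $r_k$ be any left inverse of the injection $j_k$. These operations are admissible. They satisfy the identities in $Z$, and hence throughout $\V_N$.
\end{proof}

\subsection{The ultraproduct}

\begin{theo}\label{thm:no-finite}
Let $\chi$ be a first-order sentence in the language of categories that holds in every small semi-abelian category with a conservative regular functor to $\Grp$. Then $\chi$ holds in a small semi-abelian category in which some $L_n$ fails. In particular:
\begin{enumerate}
\item no finite set of diagram lemmas true in $\Grp$ implies all the others in semi-abelian categories;
\item the small semi-abelian categories with a conservative regular functor to $\Grp$ are not finitely axiomatisable.
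\end{enumerate}
\end{theo}

\begin{proof}
Let $\C_N$ be a small full subcategory of $\V_N$, closed under finite limits and colimits, that contains the counterexample of Proposition~\ref{prop:varieties}. Let $\C$ be the ultraproduct of the $\C_N$ over a non-principal ultrafilter. By \L o\'s's theorem, $\C$ is semi-abelian. Its finite limits, regular epimorphisms and isomorphisms are those that are such in almost every $\C_N$.

Let $M\co\C\to\Set$ send $(X_N)$ to the ultraproduct of the underlying sets. This functor is regular and conservative. For each $k$, the terms $j_k,r_k,m_k$ are defined for almost all $N$. So they induce natural operations on $M$, and these satisfy the identities of Proposition~\ref{prop:varieties} for all $k$. Put
\[
M_\infty=\operatorname{colim}\bigl(M\xrightarrow{j_0}M\xrightarrow{j_1}M\xrightarrow{j_2}\cdots\bigr).
\]
As a filtered colimit of regular functors to $\Set$, this functor is regular. The composites $r_0\cdots r_{k-1}$ exhibit $M$ as a retract of $M_\infty$, so $M_\infty$ is conservative. Define the sum of two elements at level $k$ to be their image under $m_k$, at level $k+1$. The identities say that this is well defined and makes $M_\infty X$ a group of exponent $2$, naturally in $X$.

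Thus $\C$ has a conservative regular functor to $\Grp$, and so satisfies $\chi$. Hence some $\C_N$ satisfies $\chi$. For (i), take $\chi$ to be the conjunction of the given lemmas. For (ii), take it to be the conjunction of the supposed axioms.
\end{proof}

\section{Directions for future work}\label{sec:future}

\subsubsection*{Groups in a topos}
Theorem~\ref{thm:reconstruction} reduces the recognition of categories of sheaves of groups to a question about cogroups. It would be useful to have conditions, stated directly in $\C$, under which $\G$ is the category of pointed objects of a Grothendieck topos.

\subsubsection*{Cogroups of Lie algebras}
Over a general ring, our description of Lie algebras as groups uses a category of cogroups that we have not identified explicitly. The results of~\cite{Fre98} suggest comparing it with coalgebras with divided powers.

\subsubsection*{The flatness axioms}
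Conditions (F1) and (F2) were used only to make $\Gamma$ preserve regular epimorphisms. We do not know whether algebraic extensivity alone implies every diagram lemma true for groups. Nor does Theorem~\ref{thm:no-finite} exclude a finite complete theory that avoids coproducts by using axioms which assert the existence of new objects or morphisms.

\end{document}
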